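# A Converse to the Correspondence between Statistical Interactions and the Thermodynamic Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard and Wu showed that a one-dimensional gas solved by the thermodynamic Bethe ansatz is a generalized ideal gas, in the sense of Haldane and Wu. We prove a converse which assumes no integrability and uses only the second and third cluster coefficients. Among repulsive pair potentials of finite integral, of any shape and strength, only the $\delta$-function gives a generalized ideal gas. If a hard core is added, only pure hard rods do. For short-range or inverse-square tails, and singularities up to $1/x^2$, the only further candidates are $1/x^2$ and $1/\sinh^2x$, except possibly at isolated couplings. We also compute the high-temperature error of the statistical description.

---

Bernard and Wu [1] observed that the Yang–Yang equations [2] describe particles with no interaction energy and with a statistical interaction [3,4] fixed by the two-body phase shift. Later work extended this to further solvable models [5,6], and confirmed the thermodynamics of the $\delta$-function gas rigorously [7] and through its cluster expansion [8]. These results all start from integrability. They leave open whether it is needed, since the same equations can be written for any potential and are used as an approximation for gases not known to be integrable [9]. The standard characterizations of the solvable potentials assume a Lax pair or commuting operators [10,11], so they do not answer this question. In this note we show that the equation of state alone singles out these potentials. We know of no earlier result of this kind.

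## 1. Generalized ideal gases and cluster coefficients

Consider spinless bosons ($\eta=1$) or fermions ($\eta=-1$) with an even potential $V\ge0$:

$$H=-\sum_j\partial_j^2+\sum_{i<j}V(x_i-x_j).\tag{1}$$

The infinite-volume cluster coefficients are defined by $\beta P=\sum_n b_n(\beta)z^n$, with $b_1=(4\pi\beta)^{-1/2}$.

Wu's equations [4], with the momenta as species, can be written

$$\beta P=\int\frac{dk}{2\pi}\,\Lambda(k),\qquad 1-e^{-\Lambda}=z\,\exp(-\beta k^2-g*\Lambda).\tag{2}$$

The result of [1] is that the thermodynamic Bethe ansatz (TBA) has this form, with $g=\delta+\Theta'/2\pi$ and $\Theta$ the phase shift.

We call the gas (1) a *generalized ideal gas* if (2) reproduces its cluster coefficients at every $\beta$, for some even tempered distribution $g$ independent of $\beta$ and $z$. The convolution and the evenness express Galilean invariance and parity. We assume no relation between $g$ and $\Theta$. Thus when a gas fails this condition, its TBA fails and no other $g$ repairs it.

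Put $\gamma=g-\delta/2$ and $M(k)=e^{-\beta k^2}$. Iterating (2), as is done for discrete species in [12], gives

$$2\pi b_2=-\int M\,(\gamma*M),\qquad 2\pi b_3=\int M\left[\tfrac32(\gamma*M)^2-\tfrac1{24}M^2\right].$$

For any gas define $B(\beta)=-\sqrt2\,b_2/b_1$. Integrating over the total momentum, we find

$$B(\beta)=\int\gamma(p)e^{-\beta p^2/2}dp,\qquad \sqrt3\,\frac{b_3}{b_1}=\frac32\iint\gamma(p_1)\gamma(p_2)\,G\,dp_1dp_2-\frac1{24},\tag{3}$$

where

$$G=e^{-tQ/2},\qquad Q=p_1^2+p_1p_2+p_2^2,\qquad t=4\beta/3.$$

We can eliminate $\gamma$ from (3). Since $\gamma$ is even, the factor $e^{-tp_1p_2/2}$ in $G$ may be replaced by $\cosh(tp_1p_2/2)$. Its Taylor series, multiplied by the remaining Gaussian, converges in the Schwartz space. The double integral therefore equals $\langle B,B\rangle$, where

$$\langle F_1,F_2\rangle=\sum_{n\ge0}\frac{t^{2n}}{(2n)!}F_1^{(n)}(t)F_2^{(n)}(t)\Big|_{t=4\beta/3}.\tag{4}$$

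Hence *in a generalized ideal gas the defect*

$$\Delta(\beta)=\sqrt3\,\frac{b_3}{b_1}+\frac1{24}-\frac32\langle B,B\rangle\tag{5}$$

*vanishes identically.* This condition involves only the equation of state. A virial test of exclusion statistics was made for electrons in the lowest Landau level in [13].

## 2. The defect and the pair potential

Call $V$ *admissible* if $V=V_1+V_2$, where $V_1$ is a finite positive measure and $0\le V_2(x)\le C/x^2$. Let $\|V\|$ be the infimum of $V_1(\mathbb R)+\sup x^2V_2$ over such decompositions.

If $V$ has infinite mass or a hard core, states of finite energy vanish at contact, and bosons are equivalent to fermions [14]. Bosons therefore need separate treatment only when $V$ is finite. For them we set $\|V\|=V(\mathbb R)$.

Our results are the following four statements. The first three hold at every strength of the interaction.

**(A)** *Let $V$ be a finite positive measure. Put $c=V(\{0\})$, $m=V(\mathbb R\setminus\{0\})$ and $\sigma=\sum_{x\ne0}V(\{x\})^2$. As $\beta\to0$,*

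$$\Delta=-\frac{\beta}{48}\left[m^2+2(1+\eta)cm-2\eta\sigma\right]+o(\beta).\tag{6}$$

*Whenever $m>0$, $\Delta\neq0$ for all small $\beta$. So only $V=c\,\delta$ can give a generalized ideal gas.*

**(B)** *Let $V$ be infinite on $|x|\le d$, with $d>0$, and a finite positive measure outside. Then*

$$\lim_{\beta\to0}\Delta=\frac{\sqrt3}{4\pi}\int_{x>d}\min(x-d,d)\,V(dx).\tag{7}$$

*So only pure hard rods can give a generalized ideal gas.*

**(C)** *Let $V=A/x^2+w\ge0$, with $A>0$ and $w$ bounded, continuous and integrable. As $\beta\to0$,*

$$\Delta=-\frac{\beta}{48}\left[\Big(\int w\Big)^2+12A\,w(0)\right]+o(\beta).\tag{8}$$

*In particular, the gas is not a generalized ideal gas if $w\ge0$ and $w\ne0$.*

**(D)** *Let $U$ be admissible, with $\int_{|x|>1}e^{\mu|x|}\,|U-A/x^2|<\infty$ for some $\mu>0$ and $A\ge0$. Suppose that $V=\kappa U$ gives a generalized ideal gas for infinitely many $\kappa>0$ in a bounded interval. Then, away from $x=0$,*

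$$U=0,\qquad U=\frac A{x^2},\qquad\text{or}\qquad U=\frac{C}{\sinh^2\alpha x}.$$

The surviving potentials are the known solvable ones. The $\delta$-function, hard-rod and $1/x^2$ gases are generalized ideal gases [1,2,7,15,16]. For $1/\sinh^2$ this is the content of Sutherland's asymptotic Bethe ansatz [16], which we neither prove nor use.

The rest of this section shows that $\Delta$ is well defined, controls its expansion in $V$, and computes the second-order term. The four statements are proved in Section 3.

We start from the Feynman–Kac form of the cluster integrals [17]. Let $\omega_i$ be independent Brownian bridges from $0$ to $0$, of duration $\beta$ and variance $2$ per unit time. Put

$$a_{ij}(r)=\int_0^\beta V\big(r+\omega_j(s)-\omega_i(s)\big)ds,\qquad \phi_{ij}=\chi_{ij}\,e^{-a_{ij}},\qquad f_{ij}=\phi_{ij}-1.$$

For fermions, $\chi_{ij}(r)$ is the indicator that $r+\omega_j-\omega_i$ never vanishes. It imposes the Dirichlet condition at contact, and

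$$b_2=\frac{b_1^2}2\,\mathbf E\!\int f_{12}\,dr,\qquad b_3=\frac{b_1^3}6\,\mathbf E\!\iint f_{12}(r)f_{23}(r')\big[3+f_{13}(r+r')\big]dr\,dr'.\tag{9}$$

For bosons $\chi=1$, and exchange adds $2^{-3/2}b_1\mathbf E\,e^{-S_2}$ to $b_2$ and

$$3^{-3/2}b_1\,\mathbf E\,e^{-S_3}+2^{-3/2}b_1^2\,\mathbf E\,e^{-S_2}\!\int\big(e^{-a'(r)}-1\big)dr\tag{10}$$

to $b_3$. Here $S_n$ is the interaction among the $n$ strands of a loop of duration $n\beta$. The quantity $a'$ is the interaction of a loop of duration $2\beta$ with one of duration $\beta$.

A change of scale gives

$$\Delta(\beta;V)=\Delta(1;V_\varepsilon),\qquad V_\varepsilon(x)=\varepsilon^2V(\varepsilon x),\qquad\varepsilon=\sqrt\beta,$$

so we take $\beta=1$ in the estimates. The moments $m_n(r)=(\mathbf E\,\chi\,a(r)^n)^{1/n}$ satisfy

$$\sup_r m_n(r)+\int m_n(r)\,dr\le C_n\|V\|.\tag{11}$$

For $V_1$, write $a(r)=\int V_1(dx)\,\ell(x-r)$, where $\ell$ is the local time of the relative path. The $L^n$ norm of $\ell(x)$ is at most $C_ne^{-x^2/C_n}$, and (11) follows from Minkowski's inequality. The same argument gives (11) for $a'$ and bounds the moments of $S_2$ and $S_3$.

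For $V_2$, we use the Bessel heat kernel. For a relative path $x(s)$ of duration $t$, and $\nu\ge0$, it gives

$$\mathbf E\,\chi\exp\Big(-2(\nu^2-\tfrac14)\int_0^t\frac{ds}{x(s)^2}\Big)=\sqrt{2\pi\xi}\,e^{-\xi}I_\nu(\xi),\qquad\xi=\frac{r^2}{4t}.\tag{12}$$

The choice $\nu=1/4$ bounds an exponential moment of $\int ds/x^2$ uniformly in $r$. For large $r$, this integral is at most $4/r^2$ outside an event of probability $O(e^{-r^2/C})$. The Cauchy–Schwarz inequality then proves (11).

Now replace $V$ by $\kappa V$ with $\operatorname{Re}\kappa\ge0$. We have $|f|\le1-\chi+|\kappa|\chi a$ and $|\partial_\kappa^nf|\le\chi a^n$, while $\mathbf E(1-\chi)$ decays like a Gaussian. Apply Hölder's inequality in (9), integrating two factors and bounding the third by its supremum. It follows that $b_3$ is analytic for $\operatorname{Re}\kappa>0$, with $n$-th derivative $O(\|V\|^n)$ for $0\le\kappa\le1$ and $\|V\|\le1$. The terms (10) obey the same bounds.

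For the bracket (4) we need $B$ at complex arguments. Let $h_0=-2\partial_r^2$ and $h=h_0+V$ act on functions of parity $\eta$. Then

$$B(t)=-\eta/2-2\operatorname{Tr}\big(e^{-th}-e^{-th_0}\big).\tag{13}$$

For an admissible $U$, let $j_U$ embed the form domain in $L^2(U)$. Then

$$\|j_U(h_0+1)^{-1/2}\|^2\le C\|U\|,\qquad \|j_U(h_0+1)^{-1}\|_{\rm HS}^2\le C\|U\|.$$

The first bound follows from the Sobolev and Hardy inequalities. The second holds because $(h_0+1)^{-2}(r,r)$ is bounded, and is $O(r^2)$ for odd parity.

Let $R_0,R$ be the resolvents of $h_0,h$ on the rays $-1+e^{\pm i\pi/6}\mathbb R_+$. Uniformly on these rays, $j_URj_U^*$ has norm $O(\|U\|)$. Likewise $j_UR=j_UR_0-(j_URj_V^*)j_VR_0$ has Hilbert–Schmidt norm $O(\|U\|^{1/2})$. So the $n$-th term of the Born series for a perturbation $U$ of $h$ has trace norm at most $(C\|U\|)^n$, with $C$ depending only on a bound for $\|V\|$. This also covers a signed perturbation $w$, with $U=|w|$.

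Contour integration shows that $B$ is analytic in the coupling and in the sector $|\arg t|<\pi/3$, with the same bounds on compact subsets. The sector contains the disc of radius $3t/4$ about any $t>0$. By Cauchy's estimate, (4) is a bounded bilinear form for the supremum norm on that disc, since $\sum_n(16/9)^n\,n!^2/(2n)!<\infty$. By Vitali's theorem, we may also pass to the limit in (4) along any locally bounded family that converges for real $t$.

We conclude that $\Delta(\beta;\kappa U)$ is *real analytic in $\kappa>0$*. Moreover, uniformly for $\|V\|\le1$,

$$\Delta(1;V)=\Delta_1(V)+\dots+\Delta_n(V)+O(\|V\|^{n+1}),\tag{14}$$

with $\Delta_j$ homogeneous of degree $j$.

To compute $\Delta_1$ and $\Delta_2$, we restore $\beta$ and first take $V$ finite. Write $n_i=(z^{-1}e^{\beta k_i^2}-\eta)^{-1}$, $\bar n_i=1+\eta n_i$, and

$$p_1=k_1-k_3,\qquad p_2=k_3-k_2,\qquad k_4=k_1+k_2-k_3,$$

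$$u(p)=\hat V(0)+\eta\hat V(p),\qquad W=\big[\hat V(p_1)+\eta\hat V(p_2)\big]^2.$$

With a measure $dk/2\pi$ for each independent momentum, Wick's theorem gives, through second order,

$$\begin{aligned}\beta(P-P_0)={}&-\frac\beta2\int n_1n_2\,u(k_1-k_2)+\frac{\beta^2}2\int n_1n_2n_3\bar n_3\,u(p_1)u(p_2)\\&+\frac\beta8\int W\,\frac{\bar n_1\bar n_2n_3n_4-n_1n_2\bar n_3\bar n_4}{2p_1p_2}.\end{aligned}\tag{15}$$

The last integrand is regular. Remove the strips $|p_1|<\rho$ and $|p_2|<\rho$, use the symmetries $(12)\leftrightarrow(34)$ and $3\leftrightarrow4$, and let $\rho\to0$. That term becomes

$$-\frac\beta8\,\mathrm{PV}\!\int\frac{W}{p_1p_2}\,n_1n_2\,(1+2\eta n_3).$$

The principal value exists because $W$ is bounded and even in each $p_i$. The part without $n_3$ has the form of the first term of (15), with $u$ replaced by an even tempered distribution $u^{(2)}$ that does not depend on $\beta$.

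Every term of that form is reproduced by a statistical interaction. Let $\theta$ be the odd solution of $2p\,\theta(p)=u(p)$, and add $\theta'/2\pi$ to the $g$ of the free gas. Linearize (2) and use $\partial_k\Lambda=-2\beta k\,n$ for the free gas. The change in $\beta P$ is

$$2\beta\int n_1n_2\,k_2\,\theta(k_1-k_2)=-\frac\beta2\int n_1n_2\,u(k_1-k_2).$$

The same holds for $u^{(2)}$. Since $b_2$ is affine in $g$, the resulting $g$ reproduces $B$ through second order. Thus $\Delta_1=0$.

What remains at second order is the $z^3$ coefficient of the other terms of (15), minus the term of (3) quadratic in $\theta'$:

$$\Delta_2=\frac1{4\pi^2}\,\mathrm{PV}\!\iint G\left[\frac{\beta^2}2u(p_1)u(p_2)-\frac{\eta\beta}4\frac W{p_1p_2}-\frac32\theta'(p_1)\theta'(p_2)\right]dp_1dp_2.$$

Integrate the last term by parts, using $-\frac32\partial_1\partial_2G=[\beta(1-tQ)-2\beta^2p_1p_2]G$. The first term cancels, and

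$$\Delta_2=\frac{\beta}{16\pi^2}\,\mathrm{PV}\!\iint\frac{dp_1dp_2}{p_1p_2}\,G\,\Big[(1-tQ)\,u(p_1)u(p_2)-\eta W\Big].\tag{16}$$

The principal value amounts to replacing $G$ and $QG$ by their parts odd in each variable. After division by $p_1p_2$, these are Schwartz functions.

For fermions, $u(p)=\int(1-\cos px)V(dx)$ and $W=[u(p_1)-u(p_2)]^2$. In this form (16) holds for every admissible $V$. To see this, remove from $V$ a shrinking neighbourhood of the origin. The right side converges because $0\le u\le C(1+|p|)$. The left side, and $\Delta_1$, converge by (11), dominated convergence and Vitali's theorem.

## 3. Classification of generalized ideal gases

*Finite potentials.* We prove (A). Here $\|V_\varepsilon\|=O(\varepsilon)$, so $\Delta=\Delta_2(V_\varepsilon)+O(\varepsilon^3)$. Also $\hat V_\varepsilon(p)=\varepsilon\hat V(p/\varepsilon)$.

The Fourier transform of a finite measure, evaluated at $p/\varepsilon$, tends as a tempered distribution to the atom of that measure at the origin. Applying this to $V$, $V\otimes V$ and $V*V$ gives

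$$\varepsilon^{-2}u(p_1)u(p_2)\to(m+c+\eta c)^2,\qquad \varepsilon^{-2}W\to2(c^2+\sigma)+2\eta c^2.$$

Next, differentiation in $\rho$ shows that $\mathrm{PV}\!\iint e^{-p_1^2-p_2^2-2\rho p_1p_2}/(p_1p_2)=-2\pi\arcsin\rho$. Hence

$$\mathrm{PV}\!\iint\frac G{p_1p_2}=-\frac{\pi^2}3,\qquad \mathrm{PV}\!\iint\frac{QG}{p_1p_2}=0,$$

where the second identity follows by differentiating the first in $t$. Substitution in (16) proves (6).

Since $V$ is even, $\sigma\le m^2/2$. For $m>0$ the bracket in (6) is therefore positive, with one exception: bosons with

$$V=v\,[\delta(x-x_0)+\delta(x+x_0)].$$

In this case the constant terms in (16) cancel. The others are Fourier transforms of Schwartz functions at frequencies of order $x_0/\varepsilon$. So $\Delta_2(V_\varepsilon)$ decays faster than any power of $\varepsilon$, and we must go to third order.

The potential $V_\varepsilon$ has atoms of strength $y=\varepsilon v$ at $\pm x_0/\varepsilon$. Consider the coefficients of powers of $y$ in (9) and (10) as $\varepsilon\to0$. Any term requiring a path to travel a distance of order $1/\varepsilon$ tends to zero. This removes $S_2$, $S_3$ and the product $f_{12}f_{23}f_{13}$. Each remaining integral over $r$ becomes $2\int(e^{-y\ell(r)}-1)dr$.

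For a bridge of duration $T$ and variance $\zeta$ per unit time, the local time obeys

$$\int\ell=T,\qquad\mathbf E\!\int\ell^2=\sqrt{\frac{\pi T^3}{2\zeta}},\qquad\mathbf E\!\int\ell^3=\frac{2T^2}\zeta.\tag{17}$$

Indeed, cyclic invariance gives $\mathbf E\int\ell^{n+1}=T\,\mathbf E\,\ell(0)^n$, and $\ell(0)\sqrt{\zeta/T}$ has the Rayleigh distribution. Taking $\zeta=4$, we get the limiting expansion

$$B(t)=-\frac12+y\sqrt{\frac t{2\pi}}-\frac{y^2t}8+\frac{y^3t^{3/2}}{12\sqrt{2\pi}}+\cdots.$$

Put $N_0=\sqrt3/(36\sqrt{2\pi})$. Since $\langle\sqrt t,t\rangle=\frac54t^{3/2}$, the coefficient of $y^3$ in $\frac32\langle B,B\rangle$ is $-19N_0$. In $\sqrt3\,b_3/b_1$, the term (9) contributes $-9N_0$ and the term (10) contributes $-3XN_0$. Here $X=\mathbf E\int\ell^3$ for the path $\omega'(s)-\omega(s\bmod1)$, $0\le s\le2$, where $\omega'$ and $\omega$ are independent loops of durations $2$ and $1$. Thus

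$$\Delta=N_0\,(10-3X)\,v^3\beta^{3/2}+o(\beta^{3/2}).$$

It remains to bound $X$. It is the integral over $(s_1,s_2,s_3)\in[0,2]^3$ of the density $\varrho$, at the origin, of the two increments of the path between these times. Let $\varrho_1$ and $\varrho_2$ be the corresponding densities for $\omega'$ alone and for $\omega$ run twice. By (17), their integrals are $4$ and $8$.

The covariance matrices add, and positive $2\times2$ matrices obey $\sqrt{\det(C_1+C_2)}\ge\sqrt{\det C_1}+\sqrt{\det C_2}$. Therefore

$$\varrho\le(\varrho_1^{-1}+\varrho_2^{-1})^{-1}\le\tfrac49\varrho_1+\tfrac19\varrho_2.$$

So $X\le8/3$ and $10-3X\ge2$. This completes the proof of (A).

*Hard cores.* We prove (B). A tilde will refer to the Fermi gas with the even potential $\tilde V(r)=V(r+d)$, $r>0$. For $r>0$ we have $\phi(r)=\tilde\phi(r-d)\mathbf 1_{r>d}$. Hence

$$b_2=\tilde b_2-d\,b_1^2,\qquad B(t)=\tilde B(t)+d/\sqrt{2\pi t}.$$

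Ordering the particles turns (9) into

$$b_3=b_1^3\,\mathbf E\iint_{r,r'>0}\big[f_{12}f_{23}-f_{13}+\phi_{12}\phi_{23}f_{13}\big]dr\,dr'.$$

Define $J(x)=\int_0^x\tilde\phi_{12}(r)\tilde\phi_{23}(x-r)\,dr$ for $x>0$, and $J(x)=0$ otherwise. Shifting the variables in each of the three terms gives

$$\frac{b_3-\tilde b_3}{b_1}=-3d\,\tilde b_2+\frac32d^2b_1^2-b_1^2\,\mathbf E\!\int_0^\infty\tilde f_{13}(x)\,[J(x)-J(x-d)]\,dx.\tag{18}$$

The terms can be separated when $V$ has bounded support. The identity extends to all finite tails by truncation, using (11) and

$$|J(x)-\max(x,0)|\le\int_0^\infty\big(|\tilde f_{12}|+|\tilde f_{23}|\big)dr.\tag{19}$$

By Taylor's theorem, $\langle t^{-1/2},F\rangle=t^{-1/2}F(3t/4)$. It follows that

$$\tfrac32\langle B,B\rangle-\tfrac32\langle\tilde B,\tilde B\rangle=\sqrt3\left(-3d\,\tilde b_2+\tfrac32d^2b_1^2\right).$$

Moreover, if $\tilde\chi_{13}(x)=0$ then $J(x)=J(x-d)=0$, because no path fits between two that meet. So (18) yields the exact relation

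$$\Delta=\tilde\Delta+\sqrt3\,b_1^2\,\mathbf E\!\int_0^\infty\big(1-e^{-\tilde a_{13}(x)}\big)[J(x)-J(x-d)]\,dx.$$

By (A), $\tilde\Delta=O(\beta)$. Now scale to $\beta=1$. By (19), the square bracket is $\min(x,d/\varepsilon)+O(1)$ in every $L^n$. By (11), dropping this $O(1)$ and linearizing the exponential each cost $O(\varepsilon)$. The displacement by the bridges also costs $O(\varepsilon)$, since the minimum is a Lipschitz function. We are left with

$$\frac{\sqrt3}{4\pi}\int_0^\infty\min(x,d/\varepsilon)\,\tilde V_\varepsilon(dx),$$

which is (7).

*Perturbations of the inverse-square gas.* We prove (C). Write $A=2\lambda(\lambda-1)$ with $\lambda>1$, and put $\nu=\lambda-\frac12$, $m=\int w$ and $w_0=w(0)$. For $w=0$, Sutherland's solution [15] is (2) with $g=\lambda\delta$ [1]. Marking this gas by a superscript $0$, we have

$$B^0=\nu,\qquad\sqrt3\,b_3^0/b_1=\tfrac32\nu^2-\tfrac1{24}.$$

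Scale to $\beta=1$, and let $a$ now denote the action of $w_\varepsilon$ alone. For every path,

$$|a|\le C\varepsilon^2,\qquad\int|a|\,dr\le C\varepsilon,\qquad\int a\,dr=\varepsilon m,\qquad\varepsilon^{-2}a(r)\to w_0.$$

Also $f=f^0-a(1+f^0)+O(a^2)$. By dominated convergence,

$$\int f=(1-\varepsilon^2w_0)\int f^0-\varepsilon m+o(\varepsilon^2).$$

In the triple product of (9), terms with two or more factors $a$ are $O(\varepsilon^3)$. A single factor $a$ may be replaced by $\varepsilon^2w_0$, with error $o(\varepsilon^2)$. Collecting terms,

$$B(t)=\nu(1-w_0t)+m\sqrt{t/8\pi}+o(t),\tag{20}$$

$$\sqrt3\,\frac{b_3}{b_1}=(1-3\beta w_0)\Big(\frac32\nu^2-\frac1{24}\Big)+\nu m\sqrt{\frac{3\beta}{2\pi}}+\frac{\sqrt3\,\beta m^2}{8\pi}+o(\beta).\tag{21}$$

To use (20) in the bracket, we need a bound at complex $t$. Expand (13) about $A/x^2$. The terms of order two and higher in $w_\varepsilon$ are $O(\varepsilon^2)$. The first-order term is $\sqrt{t/8\pi}$ times the integral of $w_\varepsilon(r)$ against the right side of (12). That function differs from $1$ by an integrable function of $r$, locally uniformly in the sector. So $\varepsilon^{-2}[B(t;V_\varepsilon)-\nu-\varepsilon m\sqrt{t/8\pi}]$ is locally bounded, and Vitali's theorem applies.

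Finally,

$$\langle\sqrt t,\sqrt t\rangle=t\,{}_2F_1\big(-\tfrac12,-\tfrac12;\tfrac12;\tfrac14\big)=t\Big(\frac{\sqrt3}2+\frac\pi{12}\Big).$$

Inserting (20) and (21) in (5) gives $\Delta=-\frac\beta{48}[m^2+24(\nu^2-\frac14)w_0]+o(\beta)$, which is (8).

As a check, $V=A\alpha^2/\sinh^2\alpha x$ has $m=-2A\alpha$ and $w_0=-A\alpha^2/3$, so the bracket vanishes.

*Arbitrary shapes.* We prove (D). If $U$ is finite, (A) gives the first alternative. Otherwise we may take $\eta=-1$. By analyticity in $\kappa$, and by (14) if the couplings accumulate at $0$, the hypothesis forces $\Delta_2(\beta;U)=0$ for every $\beta$.

The assumption on the tail gives

$$\theta(p)=\frac1{2p}\int(1-\cos px)\,U(dx)=\frac{\pi A}2\operatorname{sgn}p+\vartheta(p),$$

where $\vartheta$ is odd and analytic in a strip around the real axis. Write $\vartheta=\tau_1p+\tau_3p^3+\cdots$.

Put $p_3=-p_1-p_2$, $\theta_i=\theta(p_i)$ and $\mathcal E=p_1\partial_1+p_2\partial_2$. Since $\mathcal EG=-tQG$, integration by parts turns (16) into

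$$\Delta_2=-\frac\beta{4\pi^2}\,\mathrm{PV}\!\iint G\left[(1+\mathcal E)\,\theta_1\theta_2-\frac{(p_1\theta_1-p_2\theta_2)^2}{p_1p_2}\right]dp_1dp_2.\tag{22}$$

The measure $G\,dp_1dp_2$ is invariant under permutations of $p_1,p_2,p_3$. Summing the bracket over cyclic permutations, we get $\Delta_2=-\frac\beta{12\pi^2}\iint GD$, with

$$D=(3+\mathcal E)(\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1)+\frac{\sum_ip_i^3\theta_i^2}{p_1p_2p_3}.\tag{23}$$

The poles have cancelled. Indeed, if $F$ is odd and $|p_3|$ is the smallest of the $|p_i|$, then $|\sum_iF(p_i)|\le2|p_3|\max|F'|$, the maximum being over $|p|\le\max_i|p_i|$. This bound shows that $D$ is polynomially bounded. It also lets us insert the expansion of $\theta$ term by term near the origin.

By uniqueness of the Laplace transform, $D$ has zero mean on almost every ellipse $Q=\text{const}$. Hence so does each homogeneous term of its expansion.

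Suppose first that $A>0$. The term of degree zero vanishes identically. If $\tau_n$ is the first nonzero coefficient, the term of degree $n$, at $(p_1,p_2,p_3)=(x,y,-1)$ with $x,y>0$ and $x+y=1$, is

$$\pi A\tau_n\left[\frac{1-x^{n+3}-y^{n+3}}{xy}-(n+3)\right].$$

The fraction $(1-x^N-y^N)/xy$ equals $3$ at $N=3$. It increases by $x^{N-1}+y^{N-1}<1$ when $N\ge3$ increases by one. So the bracket is strictly negative. The other sectors follow by permutations and reflection, and the mean cannot vanish. Therefore $\vartheta=0$. Since $\theta$ determines $U$ away from the origin, $U=A/x^2$.

Suppose next that $A=0$. Then

$$\tau_1=\frac14\int x^2U>0,\qquad\tau_3=-\frac1{48}\int x^4U<0.$$

For odd $n\ge5$, the term of degree $n+1$ in $D$ is $\tau_1\tau_nD_n$ plus terms involving only $\tau_3,\dots,\tau_{n-2}$. With $\Pi=p_1p_2p_3$,

$$D_n=-(n+4)\sum_ip_i^{n+1}+\frac2\Pi\sum_ip_i^{n+4}.$$

Waring's formula for three numbers of sum zero reads

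$$\sum_ip_i^N=N\sum_{2j+3l=N}\frac{(j+l-1)!}{j!\,l!}\,Q^j\Pi^l.$$

It gives

$$D_n=-(n+2)(n+4)\sum_{2j+3l=n+1}\frac{l\,(j+l-1)!}{j!\,(l+1)!}\,Q^j\Pi^l.$$

Only even $l$ occur, and $l=2$ occurs when $n\ge5$. So $D_n$ has strictly negative mean. By induction, $\tau_1$ and $\tau_3$ determine all the $\tau_n$, and hence $\theta$ by analyticity.

It remains to exhibit one solution for each pair $\tau_1>0$, $\tau_3<0$. The potential $C\alpha^2/\sinh^2\alpha x$ has

$$\theta(p)=\frac{\pi C}2\Big(\coth q-\frac1q\Big),\qquad q=\frac{\pi p}{2\alpha},$$

and $C,\alpha>0$ can be chosen to match any such pair. By scaling, it suffices to check that $D=0$ for $\theta=\coth p-1/p$.

Put $c_i=\coth p_i$. Subtracting $1/p$ leaves the last term of (22) unchanged. Since $\sum_{i<j}1/(p_ip_j)=0$, it changes the cyclic sum of the first term by $\sum_ip_i^3c_i'/\Pi$. Using $\sum_{i<j}c_ic_j=-1$, $c_i^2+c_i'=1$ and $\sum_ip_i^3=3\Pi$, we find

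$$D=-3+\frac1\Pi\sum_ip_i^3\,(c_i^2+c_i')=0.$$

Thus $U$ is the hyperbolic potential, and (D) is proved.

The identity $D=0$ is an equilibrium counterpart of the vanishing of second-order three-particle collision amplitudes for solvable potentials, observed in [18,19]. The argument above shows that the averages of $D$, which are all that $b_3$ records at this order, already determine the potential.

## 4. Possible generalizations

Three questions are left open.

— For a singular potential outside the solvable list, (D) allows finitely many exceptional couplings in each bounded interval. We know of no example. Statement (C) excludes them whenever it applies and the bracket in (8) is nonzero, a condition independent of the coupling. Excluding them in general may require higher cluster coefficients.

— Soft cores steeper than $1/x^2$ are not covered, because the expansion (14) is not available for them. For singular potentials outside (C), we have also treated only exponential and inverse-square tails.

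— Bound states and internal degrees of freedom lead to several species and a matrix $g$. The elimination that led to (5) would have to be redone in that setting.
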